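\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{construction}[definition]{Construction}
\newtheorem{question}[definition]{Question}
\newtheorem*{theorem*}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sR}{{}^*\mathbb{R}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wB}{\widetilde{B}}
\DeclareMathOperator{\Arc}{Arc}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\adj}{adj}
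\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Pseudo-immersions and spaces of arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which smooth maps $h$ have the property that a continuous map $g$ is smooth as soon as $h\circ g$ is? Joris and Preissmann called such maps pseudo-immersions and determined them when the source is one-dimensional. We answer the question for arbitrary $C^\infty$ maps in all dimensions. In the first part, we prove that $h$ is a pseudo-immersion if and only if the map it induces on formal arcs is fibrewise injective and proper. In the second part, we deduce that a pseudo-immersion between manifolds of the same dimension is a local diffeomorphism, which was known in dimensions one and two. In codimension one, on the other hand, we construct pseudo-immersions that vanish to arbitrarily high order.
\end{abstract}
\maketitle
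\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Which problem do we solve?}
An immersion $h$ has a universal property: if $g$ is continuous and $h\circ g$ is smooth, then $g$ is smooth. Our aim is to find all smooth maps with this property.

\subsubsection{}
Immersions are not the only examples, because of the following theorem of Joris \cite{Joris}.

\smallskip
{\it If $a$ and $b$ are coprime and $g$ is a real function such that $g^a$ and $g^b$ are smooth, then $g$ is smooth.}
\smallskip

Joris asked which other families of functions can replace $x^a,x^b$. Duncan--Krantz--Parks \cite{DKP} found further families and treated complex-valued $g$. Joris--Preissmann \cite{JP87} considered the problem for maps between arbitrary manifolds, and named the maps with the universal property \emph{pseudo-immersions}. They write $\Psi_{n,m}$ for the set of pseudo-immersive germs $(\R^m,0)\to(\R^n,0)$. They determined $\Psi_{n,1}$ completely, and they proved the following result.

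\smallskip
{\it Every germ in $\Psi_{2,2}$ is a germ of a diffeomorphism.}
\smallskip

\subsubsection{}
Two of their examples indicate the difficulty of the case $m\ge2$. First, the map $x\mapsto(x^2,x^3)$ is a pseudo-immersion over the real and the complex numbers, but not over the quaternions \cite{JP87}. Second, the map
\begin{equation}\label{eq:JP}
(x,y)\longmapsto\bigl(x^2,\ x^3-xe^{-1/|y|},\ y\bigr)
\end{equation}
is a pseudo-immersion, although it is not injective near the origin \cite{JP90}.

Later work includes a ring-theoretic proof of Joris' theorem by Amemiya--Masuda \cite{AM}, ultradifferentiable versions by Thilliez \cite{Thilliez} and Nenning--Rainer--Schindl \cite{NRS}, and a version on closed sets by Rainer \cite{Rainer}. Karshon--Miyamoto--Watts \cite{KMW} showed that the locally injective pseudo-immersions are the local inductions of diffeology, so the problem also governs which subsets of a manifold are diffeological submanifolds. To our knowledge, no general characterization was known for $m\ge2$, and $\Psi_{n,n}$ had not been determined for $n\ge3$.

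\subsection{What are the results?}
For a manifold $\Mc$, let $\Arc(\Mc)$ be the space of infinite jets at $0$ of curves in $\Mc$, with the inverse limit topology.

\begin{theorem*}[\ref{thm:main}]
A smooth map $h\colon\Mc\to\Nc$ is a pseudo-immersion if and only if the induced map
\[
\Arc(\Mc)\longrightarrow\Mc\times_\Nc\Arc(\Nc)
\]
is a closed topological embedding.
\end{theorem*}

With $1$-jets in place of infinite jets, the same condition defines immersions. No analyticity or finiteness is assumed. Concretely, the condition says that an arc is determined by its base point and its image, and that each of its coefficients is bounded in terms of finitely many coefficients of the image (Lemma~\ref{lem:forms}).

The criterion settles the equidimensional case.

\begin{theorem*}[\ref{thm:equi}]
A pseudo-immersion $\Mc\to\Nc$ with $\dim\Mc\ge\dim\Nc$ is a local diffeomorphism. In particular, $\Psi_{n,n}=\Diff_n$ for every $n$.
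\end{theorem*}

One more dimension in the target removes every restriction on the rank.

\begin{theorem*}[\ref{thm:codim1}]
For distinct odd primes $e_0,\dots,e_m$, the map
\[
\R^m\to\R^{m+1},\qquad x\mapsto\bigl((x_1+\dots+x_m)^{e_0},\,x_1^{e_1},\dots,x_m^{e_m}\bigr)
\]
is a pseudo-immersion.
\end{theorem*}

\subsection{Why non-archimedean geometry?}
The hard step is to show that a pseudo-immersion is proper on arcs. The universal property gives bounds for curves defined on an interval of fixed length. A formal arc, however, is only realized by a curve on a very short interval, and we have to prolong this curve without losing control of its image.

We turn a sequence of bad arcs into a single arc over a complete valued real closed field. Over this field the Taylor series of $h$ converges, so the arc lies on an analytic curve. We algebraize this curve and follow its real branch. The universal property prevents the branch from turning back or escaping, and this gives the required prolongation.

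\subsection{Contents}
Section~\ref{sec:review} states the criterion and derives an estimate for curves. Section~\ref{sec:suff} proves that the criterion is sufficient. Sections~\ref{sec:fields} and~\ref{sec:nec} prove that it is necessary. Sections~\ref{sec:zero} and~\ref{sec:pos} contain the applications.

\subsection{Tools and conventions}
Smooth means $C^\infty$, and a function is \emph{flat} at a point if its Taylor series there is zero. The symbol $|\cdot|$ always denotes the Euclidean norm, also over a real closed field. Valuations are written additively. We use basic semialgebraic geometry \cite{BCR}, basic facts on affinoid algebras \cite{BGR}, and Elkik's algebraization theorem, which is stated as Theorem~\ref{thm:elkik}.

\part{The criterion}

\section{A review of pseudo-immersions and arcs}\label{sec:review}

\subsection{The two conditions}

\begin{definition}[\cite{JP87}]
A smooth map $h\colon\Mc\to\Nc$ is a \emph{pseudo-immersion} if every continuous map $g$ from a manifold to $\Mc$ such that $h\circ g$ is smooth is itself smooth.
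\end{definition}

By Boman's theorem \cite{Boman}, a map is smooth if it takes smooth curves to smooth curves. Hence it is enough to test the definition on curves $g$. Both the definition and our criterion are local on $\Mc$, so we work with a smooth map $h\colon U\to\R^n$ on an open set $U\subseteq\R^m$.

\begin{definition}
An \emph{arc} at $p\in U$ is a series $\xi=p+\xi_1z+\xi_2z^2+\dots\in\R[[z]]^m$. Its \emph{image} $h_*\xi\in\R[[z]]^n$ is obtained by substituting $\xi$ into the Taylor series of $h$ at $p$. We consider two conditions on $h$.
\begin{itemize}
\item[(I)] Two arcs with the same base point and the same image are equal.
\item[(P)] Let $(\xi^\nu)$ be a sequence of arcs with base points in a compact subset of $U$. If each coefficient of $h_*\xi^\nu$ is bounded in $\nu$, then each coefficient of $\xi^\nu$ is bounded in $\nu$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:forms}
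The map $\xi\mapsto(\xi(0),h_*\xi)$ is a closed embedding if and only if (I) and (P) hold. Condition (P) holds if and only if for every compact $Q\subset U$ and every $k\ge1$ there are $N$ and $C$ such that
\begin{equation}\label{eq:ineq}
|\xi_k|\le C\max_{1\le l\le N}|(h_*\xi)_l|^{k/l}
\end{equation}
for all arcs $\xi$ based in $Q$.
\end{lemma}

\begin{proof}
By Tychonoff's theorem, (P) says that the map is proper. A continuous map of metrizable spaces is a closed embedding exactly when it is injective and proper.

Clearly \eqref{eq:ineq} implies (P). Conversely, assume (P). There is an $N$ such that $|\xi_k|\le N$ whenever $\xi(0)\in Q$ and $|(h_*\xi)_l|\le1$ for $1\le l\le N$. Indeed, a choice of one counterexample for each $N$ would violate (P). Rescaling $z$ gives \eqref{eq:ineq}.
\end{proof}

\begin{theorem}\label{thm:main}
A smooth map is a pseudo-immersion if and only if it satisfies (I) and (P).
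\end{theorem}

The theorem is the combination of Propositions~\ref{prop:suff} and~\ref{prop:nec} with the following observation.

\begin{lemma}
A pseudo-immersion satisfies (I).
\end{lemma}

\begin{proof}
Let $\xi,\xi'$ be arcs at $p$ with the same image. By Borel's lemma they are the Taylor series of two smooth curves. Let $g$ follow the first curve for $t\le0$ and the second for $t\ge0$. Then $g$ is continuous and $h\circ g$ is smooth. So $g$ is smooth, and $\xi=\xi'$.
\end{proof}

\subsection{Concatenation of curves}
The next lemma is a variant of the curve lemmas of \cite{Boman} and \cite[\S12]{KM}.

\begin{lemma}\label{lem:glue}
Let $p\in U$. For all large $j$, let $c_j\colon[0,1]\to U$ be a continuous curve which equals a constant $p_j$ near $0$ and near $1$. Assume that $h\circ c_j$ is smooth and that
\[
|c_j-p|\le2^{-j^2},\qquad |(h\circ c_j)^{(l)}|\le2^{-j^2}\quad(1\le l\le j).
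\]
Then there is a continuous curve $c$ near $0$ such that $c(0)=p$, the curve $h\circ c$ is smooth, and $c(t)=c_j(2^{j+1}t-3)$ on $[3\cdot2^{-j-1},2^{-j+1}]$ for all large $j$.
\end{lemma}

\begin{proof}
Let $\chi\colon[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. On $[2^{-j},3\cdot2^{-j-1}]$ put $c(t)=p_{j+1}+\chi(2^{j+1}t-2)(p_j-p_{j+1})$. For $t\le0$ put $c(t)=p$. For fixed $l\ge1$, the $l$-th derivative of $h\circ c$ on $[2^{-j},2^{-j+1}]$ is $O(2^{jl-j^2})$. Hence $h\circ c$ is smooth across $0$.
\end{proof}

Fix a smooth function $\beta\colon[0,1]\to[-1,1]$ that vanishes near $0$ and $1$ and equals $t-\frac12$ near $\frac12$. In \cite{JP87}, membership of a germ in $\Psi_{n,m}$ is tested only on germs of curves through the origin. This makes no difference.

\begin{proposition}\label{prop:germ}
A germ in $\Psi_{n,m}$ has a representative that is a pseudo-immersion.
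\end{proposition}

\begin{proof}
Otherwise there are continuous curves $g_j$ with $|g_j(0)|<2^{-j^2}$ such that $h\circ g_j$ is smooth and $g_j$ is not smooth in any neighbourhood of $0$. Apply Lemma~\ref{lem:glue} to $c_j=g_j\circ(\ve_j\beta)$, with $\ve_j>0$ small enough. The resulting curve $c$ is not smooth in any neighbourhood of $0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:estimate}
Let $h$ be a pseudo-immersion, $p\in U$ and $k\ge1$. There are an integer $N=N(k)\ge k$ and an $\ve>0$ with the following property. If $g\colon[-1,1]\to U$ is of class $C^N$, and
\[
|g-p|<\ve,\qquad|(h\circ g)^{(l)}|<\ve\quad(1\le l\le N),
\]
then $|g^{(k)}(0)|\le1$.
\end{proposition}

\begin{proof}
Otherwise, for every $j\ge k$ there is a counterexample $g_j$ with $N=j$ and with $\ve$ as small as we wish. By approximation in $C^j$ we may take $g_j$ smooth. Lemma~\ref{lem:glue} applies to $c_j=g_j\circ\beta$. The resulting curve satisfies $|c^{(k)}(7\cdot2^{-j-2})|>2^{(j+1)k}$, so it is not smooth, although $h\circ c$ is.
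\end{proof}

\section{Sufficiency of the criterion}\label{sec:suff}

\begin{proposition}\label{prop:suff}
If $h$ satisfies (I) and (P), then it is a pseudo-immersion.
\end{proposition}

We need a lemma, which will be applied to the set where a curve fails to be smooth. The use of a submanifold of least dimension is a classical device; compare \cite{Thom}.

\begin{lemma}\label{lem:minimal}
Assume (I). Let $E$ be a non-empty topological space and let $g\colon E\to U$ be continuous. There are a point $t_0\in E$, a neighbourhood $E'$ of $t_0$, and an embedded submanifold $S\subseteq U$ containing $g(E')$ such that $h|_S$ is an immersion at $g(t_0)$.
\end{lemma}

\begin{proof}
Among all pairs consisting of a non-empty open set $E'\subseteq E$ and a submanifold $S\supseteq g(E')$, choose one with $s=\dim S$ minimal.

Let $f$ be a smooth function on an open set $S'\subseteq S$ that vanishes on $g(E')\cap S'$. If $df$ were non-zero at some point of $g(E')\cap S'$, the zero set of $f$ near that point would give a pair of smaller dimension. So $df$ vanishes on $g(E')\cap S'$. Repeating the argument for the partial derivatives, we see that $f$ is flat at every point of $g(E')\cap S'$.

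Let $r$ be the largest rank of $d(h|_S)$ on $g(E')$, attained at $g(t_0)$. Suppose that $r<s$. Choose coordinates $y_1,\dots,y_s$ on $S$ near $g(t_0)$ such that $y_1,\dots,y_r$ are components of $h$. Then $\partial h/\partial y_s$ vanishes at the points of $g(E')$ in this chart, so it is flat at $g(t_0)$. The $y_s$-line through $g(t_0)$ is thus a non-constant arc with constant image. This contradicts (I).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:suff}]
Let $g$ be a continuous curve on an open interval, with $h\circ g$ smooth. Let $E$ be the complement of the largest open set on which $g$ is smooth, and suppose that $E\ne\emptyset$.

Apply (P) to the Taylor series of $g$ at points outside $E$. It shows that on each compact subinterval every derivative of $g$ is bounded off $E$. Consequently, on each complementary interval of $E$, the curve $g$ is smooth up to the endpoints that lie in $E$. At an isolated point of $E$, the two one-sided Taylor series of $g$ would have the same image. They would agree by (I), and $g$ would be smooth there. So $E$ has no isolated points.

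Apply Lemma~\ref{lem:minimal} to $g|_E$. There is a smooth map $\pi$ from a neighbourhood of $h(g(t_0))$ to $U$ such that $\pi\circ h$ is the identity on $S$ near $g(t_0)$. On a small interval $J$ around $t_0$, the curve
\[
\tilde g=\pi\circ h\circ g
\]
is smooth and agrees with $g$ on $E\cap J$. The smooth map $h\circ\tilde g-h\circ g$ vanishes on $E\cap J$. Since this set has no isolated points, the map is flat there. By (I), the difference $f=g-\tilde g$ has zero one-sided Taylor series at each endpoint in $J$ of a complementary interval of $E$.

Each derivative of $f$ is bounded off $E$ near $t_0$. Taylor's formula at the nearest point of $E$ therefore gives
\[
|f^{(l)}(t)|\le C_l\dist(t,E)^2\qquad(l\ge0)
\]
for all $t\notin E$ in a fixed neighbourhood of $t_0$. Let $f_l$ be $f^{(l)}$ extended by zero to $E$. Then $f_0=f$ and $f_l'=f_{l+1}$ throughout this neighbourhood. So $f$ and $g$ are smooth near $t_0\in E$, a contradiction.
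\end{proof}

\section{Arcs over non-archimedean fields}\label{sec:fields}
We now introduce the fields over which a sequence of arcs becomes a single arc, and we draw the formal consequences of Proposition~\ref{prop:estimate}.

\subsection{Residue fields of an ultrapower}
Let $\sR$ be the ultrapower of $\R$ along a non-principal ultrafilter on $\mathbb N$. It is a countably saturated real closed field. An element is \emph{finite} if it is bounded by a real number, and \emph{infinitesimal} if it is bounded by every positive real number. Let $\Oc$ be the ring of finite elements.

An \emph{internal} $C^N$ curve is an ultraproduct of $C^N$ curves. Semialgebraic $C^N$ curves over $\sR$ are internal. By \L o\'s's theorem, Proposition~\ref{prop:estimate} has the following consequence for a pseudo-immersion $h$ and a point $p\in U$.
\begin{itemize}
\item[(E)] Let $g$ be an internal $C^{N(k)}$ curve on $[-1,1]$. If all values of $g-p$ and of $(h\circ g)^{(l)}$, for $1\le l\le N(k)$, are infinitesimal, then $|g^{(k)}(0)|\le1$.
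\end{itemize}

\begin{construction}\label{con:K}
Let $W\supsetneq\Oc$ be a convex subring of $\sR$. It is a valuation ring; let $\m_W$ be its maximal ideal. Choose a maximal subfield $K\subset W$ containing $\R$. Then $K$ is real closed and $W=K\oplus\m_W$; see \cite[\S2]{DL}. We call the projection $a\mapsto\bar a$ from $W$ to $K$ the \emph{residue}. Every element of $W$ is bounded by an element of $K$, and $\m_W$ consists of the elements bounded by every positive element of $K$. The field $K$ contains positive infinitesimals. Put $\Oc_K=\Oc\cap K$.

Let $q\in\sR^m$ be infinitely close to a point $p\in U$. All the derivatives $\partial^\alpha h(q)$ are finite. We put
\[
H_q(x)=\sum_{\alpha\ne0}\overline{\partial^\alpha h(q)}\,\frac{x^\alpha}{\alpha!}\in\Oc_K[[x]]^n.
\]
\end{construction}

Under a finiteness condition, $K$ is one of Robinson's valued fields \cite{LR}.

\begin{lemma}\label{lem:rank}
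Let $\Sigma\subset\sR$ be a set not contained in $\Oc$, and let $W$ be the smallest convex subring containing it. Suppose that the residues of the elements of $\Sigma$ lie in a finitely generated $\Oc_K$-algebra. Then $K$ is complete for a valuation $v\colon K^\times\to\R$ with the following properties.
\begin{enumerate}
\item The valuation ring $V$ is convex and contains $\Oc_K$. Elements of positive valuation are infinitesimal, and $v$ induces the order topology.
\item Some $a\in\Sigma$ satisfies $v(\bar a)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an infinite $\Lambda\in K$, $\Lambda>0$, that bounds the generators. Then $W$ consists of the elements bounded by some power of $\Lambda$. Put
\[
v(a)=\sup\{s\in\mathbb Q:|a|\le\Lambda^{-s}\}.
\]
This is a valuation satisfying (1). The preimage of $V$ in $W$ is a convex subring that does not contain $\Lambda$. So it does not contain $\Sigma$, which proves (2).

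A Cauchy sequence has a subsequence $(a_i)$ with $|a_j-a_i|\le\Lambda^{-i}$ for $j\ge i$. By saturation some $a\in\sR$ satisfies $|a-a_i|\le\Lambda^{-i}$ for all $i$. Then $a\in W$, and $\bar a$ is the limit.
\end{proof}

\subsection{Absence of ramification}
For the rest of this section $h$ is a pseudo-immersion, and $W,K,q$ are as in Construction~\ref{con:K}.

\begin{lemma}\label{lem:ram}
Let $c\in uK[[u]]^m$ and $e\ge2$. If $H_q(c)\in K[[u^e]]^n$, then $c\in K[[u^e]]^m$.
\end{lemma}

\begin{proof}
Write $c=\sum c_ju^j$, and suppose that $a$ is the least index with $e\nmid a$ and $c_a\ne0$. Put $k=2a+2$ and $N=N(k)$, and let $P$ be the truncation of $c$ at degree $N$. For a small positive $\rho\in K$ consider, on $[-1,1]$,
\[
u(t)=\rho\,(t^2+\rho^2)^{1/e},\qquad g(t)=q+P(u(t)).
\]
All implied constants below lie in $K$ and are independent of $\rho$. A quantity that is $O(\rho)$ is therefore infinitesimal once $\rho$ is small enough. We have $u^{(l)}=O(\rho^{1-l})$ for $0\le l\le N$. In particular $g-p$ is infinitesimal.

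For small $u$, Taylor's formula gives
\[
h(q+P(u))=\sum_{j=0}^N\varphi_ju^j+R(u),\qquad R^{(i)}(u)=O(|u|^{N+1-i})\quad(0\le i\le N),
\]
with $\varphi_j\in W^n$. By hypothesis, the components of $\varphi_j$ lie in $\m_W$ when $e\nmid j$. Substitute $u=u(t)$ and differentiate $l$ times, where $1\le l\le N$. A term with $e\mid j$ is $\varphi_j\rho^j$ times a polynomial in $t$ and $\rho$, so it contributes $O(\rho)$. A term with $e\nmid j$ contributes a vector with components in $\m_W$. By the chain rule, the remainder contributes $O(\rho^{N+1-l})=O(\rho)$. Hence (E) gives $|g^{(k)}(0)|\le1$ for all small $\rho$.

On the other hand,
\[
\frac{g^{(k)}(0)}{k!}=\sum_{j=1}^Nc_j\binom{j/e}{a+1}\rho^{\,j+2j/e-k}.
\]
For $j<a$, either $c_j=0$ or $j/e$ is an integer less than $a+1$, so the term vanishes. The term $j=a$ does not vanish, and its exponent is at most $-2$. All later exponents are larger. So $|g^{(k)}(0)|>1$ for small $\rho$, a contradiction.
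\end{proof}

\subsection{Equations for an arc}
Let $G\in zK[[z]]^m$ be such that $A=H_q(G)$ lies in $\Oc_K[[z]]^n$.

\begin{lemma}\label{lem:eq}
There are $f_1,\dots,f_m\in\Oc_K[[x,z]]$ such that $f_i(G,z)=0$ for all $i$ and $\det(\partial f_i/\partial x_j)(G,z)\ne0$.
\end{lemma}

\begin{proof}
Let $\p$ be the ideal of all $f\in\Oc_K[[x,z]]$ with $f(G,z)=0$. Let $r$ be the dimension over $K((z))$ of the span of the vectors $\partial_xf(G,z)$, $f\in\p$. Suppose that $r<m$. After renumbering the variables, we can choose $f_1,\dots,f_r\in\p$ whose Jacobian with respect to $x_1,\dots,x_r$ is not in $\p$. The derivation
\[
Df=\det\frac{\partial(f_1,\dots,f_r,f)}{\partial(x_1,\dots,x_{r+1})}
\]
satisfies $D\p\subseteq\p$, $Dz=0$ and $Dx_{r+1}\notin\p$. Consider its formal flow
\[
\Gamma(z,s)=\sum_{j\ge0}\frac{s^j}{j!}(D^jx)(G,z)\in K[[z,s]]^m.
\]
For $f\in\p$ we have $f(\Gamma,z)=\sum_js^j(D^jf)(G,z)/j!=0$. The components of $H_q(x)-A(z)$ lie in $\p$, so $H_q(\Gamma(z,s))=A(z)$.

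Let $d$ be the order of the non-zero series $(Dx)(G,z)$, and put $c(u)=\Gamma(u^2,u^{2d+1})$. Then $H_q(c)=A(u^2)$, while the coefficient of $u^{4d+1}$ in $c$ is not zero. This contradicts Lemma~\ref{lem:ram}.
\end{proof}

The next statement is of Eisenstein type. Its proof uses the substitution from Tougeron's implicit function theorem \cite[Chapitre III]{Tougeron}.

\begin{lemma}\label{lem:eis}
The coefficients of $G$ lie in a finitely generated $\Oc_K$-algebra.
\end{lemma}

\begin{proof}
Take $f=(f_1,\dots,f_m)$ from Lemma~\ref{lem:eq}, and let $b$ be the order of its Jacobian along $G$. Let $P$ be the truncation of $G$ at degree $2b$, and put $J=\partial_xf(P,z)$ and $\Delta=\det J$. Then $\Delta$ has order $b$. Let $R$ be generated over $\Oc_K$ by the coefficients of $P$ and the inverse of the lowest coefficient of $\Delta$. Since $f(P,z)$ is divisible by $z^{2b+1}$, we have $\Delta^{-2}f(P,z)\in zR[[z]]^m$. Expand
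\[
f(P+\Delta Y,z)=f(P,z)+\Delta JY+\Delta^2Q(Y,z),
\]
where $Q\in R[[Y,z]]^m$ has order at least two in $Y$. The series $Y=(G-P)/\Delta\in zK[[z]]^m$ satisfies
\[
Y=-\adj(J)\bigl(\Delta^{-2}f(P,z)+Q(Y,z)\bigr).
\]
This equation expresses each coefficient of $Y$ as a polynomial over $R$ in the preceding ones. So $Y$ and $G$ have coefficients in $R$.
\end{proof}

\section{Necessity of the criterion}\label{sec:nec}

\begin{proposition}\label{prop:nec}
A pseudo-immersion satisfies (P).
\end{proposition}

The proof occupies this section.

\subsection{An unbounded arc}
Suppose that a sequence $(\xi^\nu)$ violates (P). After passing to a subsequence, the base points converge to some $p\in U$, and one fixed coefficient tends to infinity. The sequence defines a series $\xi\in\sR[[z]]^m$. Its constant term $q$ is infinitely close to $p$, and one of its coefficients is infinite.

Let $W$ be the smallest convex subring containing the components of all coefficients of $\xi$. Let $G=\sum G_jz^j$ be the residue of $\xi-q$, and write $H=H_q$. The coefficients of $h_*\xi^\nu$ are bounded, so
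\[
A:=H(G)\in\Oc_K[[z]]^n.
\]
By Lemmas~\ref{lem:eis} and~\ref{lem:rank}, the field $K$ is complete for a valuation $v$ with ring $V$, and $v(G_k)<0$ for some $k$. Here the valuation of a vector is the least valuation of a component. Fix this $k$, and put
\[
L=N(1)+1,\qquad N=\max\{N(1),N(k)\}.
\]
Choose a positive $r\in K$ with $0<2kL\,v(r)<-v(G_k)$, and put $\delta=r^{2L}$. Then
\begin{equation}\label{eq:large}
|G_k|>\delta^{-k}.
\end{equation}
We shall contradict \eqref{eq:large} by prolonging approximations of $G$ to the interval $[-\delta,\delta]$.

\subsection{An estimate for semialgebraic curves}
The series $H$ and its derivatives converge at points of positive valuation. For $x\in W^m$ with $v(\bar x)>0$ and for $\alpha\ne0$ we have
\begin{equation}\label{eq:res}
\overline{\partial^\alpha h(q+x)}=\partial^\alpha H(\bar x).
\end{equation}
Indeed, the Taylor remainder of order $d$ is at most a real constant times $|x|^{d+1}$. For a curve $\gamma$ over $K$, we define $(H\circ\gamma)^{(l)}$ by the chain rule.

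\begin{lemma}\label{lem:Kest}
Let $b\in K$ be a positive infinitesimal, and let $\gamma\colon[-b,b]\to K^m$ be semialgebraic of class $C^N$. Assume that for all $t$ we have $v(\gamma(t))>0$, and that $(H\circ\gamma)^{(l)}(t)$ is finite for $1\le l\le N$. Then
\[
|\gamma^{(k)}(0)|\le b^{-k},\qquad|\gamma(t)-\gamma(0)|\le Lb^{1/L}.
\]
\end{lemma}

\begin{proof}
Extend $\gamma$ to the interval $[-b,b]$ of $\sR$. The continuity of $\gamma^{(l)}$ at $\bar t$ transfers from $K$ to $\sR$, so the residue of $\gamma^{(l)}(t)$ is $\gamma^{(l)}(\bar t)$. Thus the internal curve $g=q+\gamma$ is infinitely close to $p$. By \eqref{eq:res}, all values of $(h\circ g)^{(l)}$ are finite for $1\le l\le N$. Applying (E) to $t\mapsto g(bt)$ gives the first inequality.

For $t_0\in\sR$ with $|t_0|<b$, put $d=b-|t_0|$ and consider the curve
\[
t\longmapsto g\bigl(t_0+d\sin(d^{-1/L}t)\bigr).
\]
For $1\le l\le N(1)=L-1$, the $l$-th derivative of its image under $h$ is a finite multiple of $d^{1-l/L}$, hence infinitesimal. So (E), for the first derivative, gives $|g'(t_0)|\le(b-|t_0|)^{1/L-1}$. Integration gives the second inequality.
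\end{proof}

\subsection{The analytic curve through the arc}
We use the following theorem of Elkik \cite[Th\'eor\`eme 7]{Elkik}, in the form given by Temkin \cite[Theorem 3.1.3]{Temkin}.

\begin{theorem}\label{thm:elkik}
Let $K$ be complete for a non-trivial real valuation. Every smooth $K$-affinoid algebra is isomorphic to $K\langle y_1,\dots,y_s\rangle/\mathfrak aK\langle y_1,\dots,y_s\rangle$ for an ideal $\mathfrak a\subset K[y_1,\dots,y_s]$ that defines a smooth affine $K$-scheme.
\end{theorem}

\begin{construction}
Let $T=K\langle x/r,z/r\rangle$ be the Tate algebra in $m+1$ variables. It contains $\Oc_K[[x,z]]$, because $v(r)>0$. Let $B\subset K[[z]]$ be the image of the formal substitution $f\mapsto f(G,z)$ on $T$. By Lemma~\ref{lem:eq} and the Jacobian criterion, the kernel is a prime of height at least $m$. It is strictly contained in the maximal ideal $(x,z)$. Hence $B$ is an affinoid domain of dimension one, and
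\begin{equation}\label{eq:HA}
H(x)=A(z)\quad\text{in }B^n.
\end{equation}

The normalization $\wB$ of $B$ is finite over $B$ and is affinoid \cite[\S6.1]{BGR}. It is smooth, since it is regular and $K$ has characteristic zero. Present $\wB$ as in Theorem~\ref{thm:elkik}, and let $X\subset\mathbb A^s_K$ be the smooth scheme so obtained. Discarding the components that miss the unit polydisc, we may assume that $X$ has pure dimension one.

The $K$-points of $\wB$ form the set $X(V)=X(K)\cap V^s$. Elements of $\wB$ are bounded functions on $X(V)$, and convergence in $\wB$ implies uniform convergence there. The functions $x$ and $z$ have valuation at least $v(r)$ everywhere.

Choose algebraic vector fields $D_1,\dots,D_a$ that generate the tangent bundle of $X$. They act continuously on $\wB$. Put
\[
w=\sum_i(D_iz)^2,\qquad\partial=\frac1w\sum_i(D_iz)D_i.
\]
Where $w\ne0$ we have $\partial z=1$, so $\partial$ is differentiation with respect to $z$.

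Since $K[[z]]$ is integrally closed, $\wB\subset K[[z]]$. Setting $z=0$ defines a point $y_0\in X(V)$ with $x(y_0)=0$ and $z(y_0)=0$. The completed local ring at $y_0$ is a power series ring in one variable that surjects onto $K[[z]]$, so it equals $K[[z]]$. In this ring $x$ expands as $G$. Consequently,
\begin{equation}\label{eq:base}
(\partial^kx)(y_0)=k!\,G_k.
\end{equation}
\end{construction}

\begin{lemma}\label{lem:w}
The function $w$ has no zero on $X(V)$.
\end{lemma}

\begin{proof}
Let $y_1\in X(V)$, and put $x_*=x(y_1)$ and $z_*=z(y_1)$. Since $K$ is real closed, the completed local ring at $y_1$ can be written as $K[[u]]$ with $z-z_*=\pm u^e$ for some $e\ge1$. Write $x-x_*=c(u)$. By \eqref{eq:res} and \eqref{eq:HA},
\[
H_{q+x_*}(c(u))=H(x_*+c(u))-H(x_*)=A(z_*\pm u^e)-A(z_*).
\]
Suppose that $e\ge2$. Lemma~\ref{lem:ram}, at the point $q+x_*$, gives $c\in K[[u^e]]^m$. So the embedding $\wB\to K[[u]]$ maps $B$ into $K[[u^e]]$. This is impossible, because the common fraction field of $B$ and $\wB$ contains a uniformizer at $y_1$. Thus $e=1$, some $D_iz$ is non-zero at $y_1$, and $w(y_1)>0$.
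\end{proof}

\begin{lemma}\label{lem:Z}
There is a positive $\lambda\in V$ such that $|y|<\lambda$ for all $y\in X(V)$ with $|x(y)|\le r$ and $|z(y)|\le r$. Moreover, $1/w$ is bounded on the set
\[
Z=\{y\in X(K):|y|\le\lambda\}\subset X(V).
\]
\end{lemma}

\begin{proof}
The coordinate functions of $\mathbb A^s$ are power-bounded in $\wB$, and $\wB$ is finite over $T$. So they satisfy monic equations over $V\langle x/r,z/r\rangle$ \cite[\S6.2.2]{BGR}. An element of this ring is a polynomial over $V$ in $x/r,z/r$ plus a series with infinitesimal values. On the region $|x|,|z|\le r$ it is therefore bounded by a single element of $V$. The usual bound for the roots of a monic polynomial gives $\lambda$.

The algebra $\wB/w\wB$ is finite-dimensional. The image of $K[y]$ in it is dense, hence is everything. By Lemma~\ref{lem:w}, the kernel of this surjection has no zero in $K^s$. Let $F$ be the sum of the squares of a finite set of generators of the kernel. Then $F$ has a positive minimum on the closed and bounded semialgebraic set $Z$. Also $F=wf$ for some $f\in\wB$. So $1/w=f/F$ is bounded on $Z$.
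\end{proof}

\subsection{Following the real branch}

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
Choose polynomials $x_\mu\in K[y]^m$ and $z_\mu\in K[y]$ that vanish at $y_0$ and converge to $x$ and $z$ in $\wB$ as $\mu\to\infty$. Define $w_\mu$ and $\partial_\mu$ like $w$ and $\partial$, with $z_\mu$ in place of $z$. By Lemma~\ref{lem:Z}, for large $\mu$ the function $w_\mu$ has no zero on $Z$, and $1/w_\mu\to1/w$ uniformly on $Z$. Hence, for each $l$,
\begin{equation}\label{eq:conv}
\partial_\mu^lx_\mu\to\partial^lx,\qquad\partial_\mu^l\bigl(H(x_\mu)\bigr)\to\partial^l\bigl(H(x)\bigr)=A^{(l)}(z)
\end{equation}
uniformly on $Z$. The second limit follows from the first by the chain rule. The values of $A^{(l)}(z)$ are finite, since $A$ has finite coefficients and $v(z)>0$. From now on let $\mu$ be so large that on $Z$ the following hold:
\begin{itemize}
\item $w_\mu\ne0$ and $v(x_\mu)\ge v(r)$;
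\item $|x_\mu-x|\le r/2$ and $|z_\mu-z|\le r/2$;
\item $\partial_\mu^l(H(x_\mu))$ is finite for $1\le l\le N$.
\end{itemize}

Let $C$ be the semialgebraically connected component of $y_0$ in
\[
\{y\in Z:\ |x_\mu(y)|\le r/2,\ |z_\mu(y)|\le\delta\}.
\]
By Lemma~\ref{lem:Z}, we have $|y|<\lambda$ on $C$. The set $C$ is closed and bounded, and it contains a neighbourhood of $y_0$ in the smooth curve $X(K)$. So it is semialgebraically homeomorphic to a segment or a circle. Since $w_\mu\ne0$, the function $z_\mu$ is a local coordinate at every point of $C$. It follows that $C$ is a segment, and that $z_\mu$ maps it bijectively onto an interval $[-b_1,b_2]$ with $0<b_1,b_2\le\delta$. The inverse map $\sigma$ is semialgebraic and smooth. At each end of $C$, either $|x_\mu|=r/2$ or $|z_\mu|=\delta$.

Put $b=\min(b_1,b_2)$, and let $\gamma=x_\mu\circ\sigma$ on $[-b,b]$. Then
\[
\gamma^{(l)}=(\partial_\mu^lx_\mu)\circ\sigma,\qquad(H\circ\gamma)^{(l)}=\partial_\mu^l\bigl(H(x_\mu)\bigr)\circ\sigma,
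\]
so Lemma~\ref{lem:Kest} applies. Its second inequality gives $|\gamma|\le L\delta^{1/L}=Lr^2<r/2$. One of the points $\sigma(\pm b)$ is an end of $C$, and therefore $b=\delta$. The first inequality now reads
\[
|(\partial_\mu^kx_\mu)(y_0)|\le\delta^{-k}.
\]
Let $\mu\to\infty$. By \eqref{eq:conv} and \eqref{eq:base}, we get $k!\,|G_k|\le\delta^{-k}$. This contradicts \eqref{eq:large}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\part{Applications}

\section{Pseudo-immersions in codimension zero}\label{sec:zero}

\begin{theorem}\label{thm:equi}
A pseudo-immersion $h\colon\Mc\to\Nc$ with $\dim\Mc\ge\dim\Nc$ is a local diffeomorphism. In particular, for every $n$ the set $\Psi_{n,n}$ is the group $\Diff_n$ of germs of diffeomorphisms of $(\R^n,0)$.
\end{theorem}

\begin{proof}
We work in charts. The rank of $dh$ is locally constant on a dense open set $U'\subseteq U$. By (I) and the constant rank theorem, $dh$ is injective on $U'$. Thus $m=n$, and $h$ is a local diffeomorphism on $U'$.

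Let $Q\subset U$ be a closed ball. For $x\in Q\cap U'$ and a unit vector $\theta$, there is an arc $\xi$ at $x$ with $h_*\xi=h(x)+\theta z$. Its first coefficient is $dh(x)^{-1}\theta$. By (P), these coefficients are bounded by a constant $C$. Hence $|dh(x)\eta|\ge|\eta|/C$ for all $\eta\in\R^n$ and $x\in Q\cap U'$. By continuity the same holds on all of $Q$, so $dh$ is invertible everywhere. The statement about germs follows from Proposition~\ref{prop:germ}.
\end{proof}

\section{Pseudo-immersions in positive codimension}\label{sec:pos}

\subsection{A way to check properness}
Condition (P) can often be checked by a short argument with fields. The next lemma plays the role of the ring-theoretic lemma of \cite{AM}. Its last step is the classical proof that $V[[z]]$ is completely integrally closed.

\begin{lemma}\label{lem:frac}
Let $\xi^{(0)},\dots,\xi^{(s)}\in\sR[[z]]$. Assume that each has a positive power in $\Oc[[z]]$, and that they do not all lie in $\Oc[[z]]$. Let $W$ be the smallest convex subring containing their coefficients. Then their residues do not all lie in the fraction field $F\subset K((z))$ of $\Oc_K[[z]]$.
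\end{lemma}

\begin{proof}
Let $G=cz^b+\dots$ be a non-zero residue, with $c\ne0$ and $G^e\in\Oc_K[[z]]$. The binomial series shows that the coefficients of $G$ lie in $\Oc_K[c,c^{-1}]$. So Lemma~\ref{lem:rank} applies, and some residue $G$ has a coefficient of negative valuation. Let $G_k$ be the first such coefficient, and let $P\in V[z]$ be the sum of the terms of lower degree.

Suppose that $dG\in\Oc_K[[z]]$ for some non-zero $d\in\Oc_K[[z]]$, with lowest coefficient $d_0$. Since $G^e\in\Oc_K[[z]]$, we have $d^eG^j\in\Oc_K[[z]]$ for all $j\ge0$. Hence $d^e(G-P)^j\in V[[z]]$. The lowest coefficient of this series is $d_0^eG_k^j$, which has negative valuation for large $j$. This is a contradiction.
\end{proof}

\begin{example}
For a smooth function $\psi$ on $\R$, consider
\[
h(x,y)=\bigl(x^2,\ x^3-x\psi(y)^2,\ y\bigr).
\]
This map always satisfies (P). Indeed, a sequence violating (P) would give series $X,Y$ over $\sR$ with $X\notin\Oc[[z]]$, such that $Y$, $X^2$ and $X(X^2-\Theta^2)$ lie in $\Oc[[z]]$. Here $\Theta=\psi_*Y$, which also lies in $\Oc[[z]]$. After taking residues, either $\bar X=\pm\bar\Theta$ or we may divide by $\bar X^2-\bar\Theta^2$. In both cases $\bar X\in F$, contrary to Lemma~\ref{lem:frac}.

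Two distinct real arcs with the same base point and the same image have the form $(\pm X,Y)$, with $X\ne0$, $X(0)=0$ and $X^2=(\psi_*Y)^2$. Such arcs exist exactly when $\psi$ has a zero at which it is not flat. So $h$ is a pseudo-immersion if and only if $\psi$ is flat at all its zeros. This recovers the example \eqref{eq:JP} of \cite{JP90}.

The choice $\psi(y)=y$ satisfies (P) but not (I). The map $x\mapsto x^3$ satisfies (I) but not (P). Thus neither condition can be dropped from Theorem~\ref{thm:main}.
\end{example}

\subsection{Vanishing differentials in codimension one}

\begin{theorem}\label{thm:codim1}
For distinct odd primes $e_0,\dots,e_m$, the map
\[
h\colon\R^m\to\R^{m+1},\qquad h(x)=\bigl((x_1+\dots+x_m)^{e_0},\,x_1^{e_1},\dots,x_m^{e_m}\bigr)
\]
is a pseudo-immersion.
\end{theorem}

\begin{proof}
An odd power is injective on any ordered field, in particular on $\R((z))$. This gives (I).

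Suppose that (P) fails. We obtain $\xi^{(1)},\dots,\xi^{(m)}\in\sR[[z]]$, not all in $\Oc[[z]]$, with sum $\xi^{(0)}$, such that $(\xi^{(i)})^{e_i}\in\Oc[[z]]$ for $0\le i\le m$. Let $G_0,\dots,G_m$ be their residues, and let $F$ be as in Lemma~\ref{lem:frac}.

Let $F'$ be a field between $F$ and $K((z))$. The polynomial $t^{e_i}-G_i^{e_i}$ is a binomial of prime degree, so it is either irreducible over $F'$ or has a root in $F'$. Its only root in the orderable field $K((z))$ is $G_i$. Thus $[F'(G_i):F']$ is $1$ or $e_i$.

It follows that the field generated over $F$ by the $G_j$ with $j\ne i$ has degree prime to $e_i$. This field contains $G_i$, because $G_0=G_1+\dots+G_m$. Hence $G_i\in F$ for every $i$, which contradicts Lemma~\ref{lem:frac}.
\end{proof}

\begin{corollary}
Let $0\le r\le m$. The set $\Psi_{n,m}$ contains a germ of rank $r$ at the origin if and only if $n>m$ or $n=m=r$.
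\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{thm:equi} and Proposition~\ref{prop:germ}. For $r=m\le n$, take a linear inclusion. For $r<m<n$, take the product of the identity of $\R^r$ with the map of Theorem~\ref{thm:codim1} on $\R^{m-r}$, and append zero components.
\end{proof}

\subsection{A question about the exponents}
Our proof gives no bound for the integer $N$ in \eqref{eq:ineq}.

\begin{question}
How fast can the least admissible $N$ in \eqref{eq:ineq} grow with $k$ for a smooth pseudo-immersion?
\end{question}

\end{document}
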